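\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{\bf Short proofs of the bifurcation and stability theorems \\
for standing waves on the tadpole graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Noja, Pelinovsky, and Shaikhova described the standing waves of the focusing nonlinear Schr\"odinger (NLS) equation on the tadpole graph that bifurcate from the edge of the essential spectrum. They found a positive primary branch, orbitally stable for subcritical powers and unstable for supercritical ones, and a sequence of spectrally unstable higher branches. We give short proofs of all four of their theorems.

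The main simplification concerns the higher branches. These waves remain solutions when the tail is cut off from the ring. On the cut graph, the ring can be rotated and the phase of the tail can be changed freely. These two symmetries produce the negative directions needed for instability, so no Morse index has to be computed and no eigenvalue has to be followed along the branch. The argument gives a real unstable eigenvalue for every power and every negative frequency, as had been observed numerically in the cubic case.
\end{abstract}

\section{Introduction}

The tadpole graph consists of a ring $[-L,L]$, with its end points identified, and a tail $[L,\infty)$ attached at that junction. It is a basic model of a bounded wave guide coupled to an unbounded one. A function on the graph is a pair $(f,g)$ of functions on the ring and on the tail. The energy space and the domain of the Kirchhoff Laplacian $\Delta(f,g)=(f'',g'')$ are
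\begin{align*}
\cE&=\{(f,g)\in H^1(-L,L)\times H^1(L,\infty):\ f(L)=f(-L)=g(L)\},\\
\cD&=\{(f,g)\in\cE:\ f,g\in H^2,\ \ f'(L)-f'(-L)=g'(L)\}.
\end{align*}
Fix $p>0$. The NLS equation
\begin{equation}\label{nls}
i\partial_t\Psi=\Delta\Psi+(p+1)|\Psi|^{2p}\Psi
\end{equation}
is locally well posed in the complexification of $\cE$, and it conserves mass and energy \cite{CFN17,Caz}. A real profile $\Phi=(u,v)\in\cD$ defines a standing wave $\Psi=e^{i\omega t}\Phi$ when
\begin{equation}\label{stat}
\left\{\begin{array}{ll}
-u''-(p+1)|u|^{2p}u=\omega u, & x\in(-L,L),\\
-v''-(p+1)|v|^{2p}v=\omega v, & x\in(L,\infty),\\
u(L)=u(-L)=v(L), & u'(L)-u'(-L)=v'(L).
\end{array}\right.
\end{equation}
Linearization at $\Phi$ leads to the self-adjoint operators
\[
L_-=-\Delta-\omega-(p+1)|\Phi|^{2p},\qquad L_+=L_--B,\qquad\text{where } B:=2p(p+1)|\Phi|^{2p},
\]
and to the eigenvalue problem
\begin{equation}\label{spec}
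L_+U=-\lambda W,\qquad L_-W=\lambda U,\qquad U,W\in\cD.
\end{equation}
The potential $|\Phi|^{2p}$ is bounded and decays at infinity, so it is relatively compact with respect to $\Delta$. Hence $L_\pm$ have essential spectrum $[-\omega,\infty)$, and the eigenvalues of \eqref{spec} off the imaginary axis are isolated. The substitution $W\mapsto-W$ shows that eigenvalues come in pairs $\pm\lambda$.

The wave is \emph{spectrally unstable} if some eigenvalue has ${\rm Re}\,\lambda>0$. It is \emph{orbitally stable} if solutions of \eqref{nls} that start close enough in $\cE$ to the orbit $\{e^{i\theta}\Phi\}_{\theta\in\R}$ exist for all $t\ge0$ and stay in any prescribed neighborhood of that orbit. Otherwise it is \emph{orbitally unstable}.

For $p=1$, Cacciapuoti, Finco, and Noja \cite{CFN} solved \eqref{stat} in elliptic functions. Noja, Pelinovsky, and Shaikhova \cite{NPS} treated all $p>0$ and small $\omega<0$. Their main result consists of four theorems, on the existence and the stability of a positive \emph{primary branch} and of countably many sign-changing \emph{higher branches}. The primary branch was later followed to large $|\omega|$ by variational and period-function methods, in \cite{NP} for $p=2$ and in \cite{ACT1,ACT2} for general $p$; see also \cite{Ang}.

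For the instability of the higher branches, we know of no proof other than that of \cite{NPS}. That proof computes the Morse indices of $L_+$ and $L_-$ separately. It starts from Floquet theory on the ring, follows eigenvalues out of the continuous spectrum as $\omega$ decreases to $0$, and then perturbs to $\omega<0$ on two spectral scales with an Evans-type function. It ends with a slope condition, which needs a separate result when $p=2$.

Theorems \ref{t1}--\ref{t4} below contain Theorems 1--4 of \cite{NPS}. The proofs rest on three observations.
\begin{itemize}
\item The first integral forces every solution with a nonzero tail to be periodic or even on the ring. This replaces the Lyapunov--Schmidt reduction.
\item On the primary branch, $L_+$ is positive on functions that vanish at the junction. This replaces the Evans function.
\item On the higher branches, only the \emph{difference} of the two Morse indices matters, and the single identity \eqref{key} shows that it is at least two. This replaces the whole eigenvalue count and requires no smallness of $\omega$.
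\end{itemize}
The third observation is the new one. The first two adapt familiar ideas, credited where they are used. Apart from textbook facts on differential equations and self-adjoint operators, we quote only local well-posedness and the general orbital stability theorem of \cite{GSS}, both of which are also used in \cite{NPS}. We do not address the conjecture of \cite{NPS} on waves with zero tail.

Section 2 describes the phase plane. The two kinds of branches are constructed in Sections 3 and 4, and their stability is determined in Sections 5 and 6.

Our notation is as follows:
\begin{itemize}
\item negative frequencies are written as $\omega=-\eps^2$ with $\eps>0$;
\item $\langle\cdot,\cdot\rangle$ is the inner product of the real space $L^2$ on the graph, and $\mu(\omega)=\langle\Phi,\Phi\rangle$ is the mass along a branch;
\item $q_\pm$ are the forms of $L_\pm$, with integrals taken over both edges,
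\[
q_-(F,G)=\int\left[F'G'-\big(\omega+(p+1)|\Phi|^{2p}\big)FG\right]dx,\qquad
q_+(F,G)=q_-(F,G)-\langle BF,G\rangle,
\]
and $q_\pm(F)$ stands for $q_\pm(F,F)$.
\end{itemize}

\section{Standing waves on the phase plane}

The differential equation in \eqref{stat} has the first integral
\begin{equation}\label{E}
E=(u')^2+(\omega+|u|^{2p})u^2 .
\end{equation}
For $\omega<0$, the level $E=0$ consists of the origin and two homoclinic loops. A tail $v\in H^2(L,\infty)$ lies on this level. If $v\not\equiv0$, we may therefore change the sign of $\Phi$ so that
\begin{equation}\label{tail}
v(x)=\eps^{1/p}\phi\big(\eps(x-L)+a\big)>0,\qquad \phi(z):={\rm sech}^{1/p}(pz),\qquad a\in\R .
\end{equation}
We will use that $\phi(0)=1$, $\phi''(0)=-p$, and $\phi'(z)/\phi(z)=-\tanh(pz)$.

For $\omega\le0$, each level $E>0$ is a single closed orbit, symmetric about both axes. We select orbits by the usual period integral, as in \cite{NPS}.

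\begin{lemma}\label{l-period}
For $\omega\le0$ and $n\in\mathbb N$, exactly one level $E=E_n(\omega)>0$ has minimal period $2L/n$. The functions $E_n$ are smooth on $(-\infty,0]$, and $E_1<E_2<\cdots$.
\end{lemma}

\begin{proof}
Put $A=\max|u|^{2p}$. Then $E=(\omega+A)A^{1/p}$ increases from $0$ to $\infty$ as $A$ runs over $(-\omega,\infty)$. After the substitution $u=A^{1/(2p)}t$, the period becomes
\[
T(\omega,A)=4\int_0^1\frac{dt}{\sqrt{1-t^2}\,\sqrt{\omega+Ah(t)}},\qquad
h(t):=\frac{1-t^{2p+2}}{1-t^2}\in[1,p+1].
\]
Thus $T$ is smooth on $\{A>0,\ A+\omega>0\}$, with $\partial_AT<0$, and $T\to0$ as $A\to\infty$. Since $h(t)-1=\mathcal O(t^2)$ near $t=0$, monotone convergence gives $T\to\infty$ as $A\downarrow-\omega$. So $T=2L/n$ has a unique root $A$. It increases with $n$, and it is smooth in $\omega$ by the implicit function theorem.
\end{proof}

Let $u^\pm_{n,\omega}$ be the solution with $u(0)=0$ and $u'(0)=\pm\sqrt{E_n(\omega)}$. It is odd, its zeros are the multiples of $L/n$, and $(u^\pm_{n,\omega},0)$ solves \eqref{stat}. The nonlinearity is $C^1$, so $u^\pm_{n,\omega}$ is $C^3$ in $x$ and $C^1$ in $\omega\in(-\infty,0]$. Scaling and the uniqueness in Lemma \ref{l-period} give
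\begin{equation}\label{scale}
u^\pm_{n,\omega}(x)=n^{1/p}\,u^\pm_{1,\omega/n^2}(nx).
\end{equation}

The next lemma divides the solutions with a nonzero tail into two classes. For $p=1$ the division can be read off the formulas of \cite{CFN}. The same comparison of first integrals is used for positive solutions in \cite{ACT1}.

\begin{lemma}\label{l-dich}
If $(u,v)$ solves \eqref{stat} with $v$ given by \eqref{tail}, then either
\begin{itemize}
\item[(i)] $a=0$ and $u$ is a translate of $u^+_{n,\omega}$ for some $n\in\mathbb N$, or
\item[(ii)] $u$ is even and positive, and $(u')^2+u^{2p+2}<\eps^2u^2$ on $[-L,L]$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $u(\pm L)=v(L)$ and $v$ lies on the zero level, the level of $u$ is
\[
E=u'(L)^2-v'(L)^2=u'(-L)^2-v'(L)^2 .
\]
Suppose that $u'(L)=u'(-L)$. Then $u$ is $2L$-periodic and $v'(L)=0$, so $a=0$ and $E\ge0$. The zero level contains no nonzero periodic solution. Hence $E>0$, and (i) follows from Lemma \ref{l-period}.

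Otherwise $u'(L)=-u'(-L)\ne0$. Then $u(x)$ and $u(-x)$ have the same Cauchy data at $L$, so $u$ is even. Moreover $v'(L)=2u'(L)$, so $E=-3u'(L)^2<0$. This is the inequality in (ii), and it prevents $u$ from vanishing.
\end{proof}

\section{Primary branch}

We first treat the positive solutions. Existence is proved by shooting from the midpoint of the ring, as in \cite{NPS}. Lemma \ref{l-dich} then gives uniqueness among all positive solutions, a fact also obtained in \cite{ACT1}.

\begin{theorem}\label{t1}
Let $p>0$. For all sufficiently small $\eps>0$, problem \eqref{stat} has exactly one positive solution $\Phi=(u,v)$. The map $\omega\mapsto\Phi\in\cE$ is $C^1$, the function $u$ is smooth, $v$ is given by \eqref{tail}, and, as $\eps\to0$,
\[
u=\eps^{1/p}\big(1+\mathcal O(\eps^2)\big)\ \text{ in every } C^j[-L,L],\qquad a=2L\eps+\mathcal O(\eps^3).
\]
\end{theorem}

\begin{proof}
Let $\psi(z;\alpha)$ be the even solution of $\psi''=\psi-(p+1)|\psi|^{2p}\psi$ with $\psi(0)=\alpha$, and put $\ell=\eps L$. A positive solution is of type (ii), so $u(x)=\eps^{1/p}\psi(\eps x;\alpha)$ for some $\alpha$. The conditions at the junction become
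\begin{equation}\label{match}
\psi(\ell;\alpha)-\phi(a)=0,\qquad 2\psi'(\ell;\alpha)-\phi'(a)=0 .
\end{equation}
The left-hand sides are smooth near $(\alpha,a,\ell)=(1,0,0)$ and vanish there. Their linear parts are $\alpha-1$ and $p(a-2\ell)$. By the implicit function theorem, the solutions of \eqref{match} near this point form a smooth curve $(\alpha(\ell),a(\ell))$ with $a'(0)=2$.

System \eqref{match} is invariant under $(a,\ell)\mapsto(-a,-\ell)$, so $\alpha(\ell)$ is even and $a(\ell)$ is odd. This gives the expansion of $a$. The function $\psi(\eps x;\alpha(\eps L))$ is smooth in $(x,\eps)$, even in $\eps$, and equal to $1$ at $\eps=0$. This gives the expansion and the positivity of $u$. The $C^1$ dependence on $\omega<0$ follows from the formulas for $u$ and $v$.

For uniqueness, take any positive solution and put $r=\psi'/\psi$. By (ii), $r^2+\psi^{2p}<1$ on $[0,\ell]$. Hence $r'=1-r^2-(p+1)\psi^{2p}$ satisfies $|r'|\le p+1$. Since $r(0)=0$, equations \eqref{match} give
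\[
|\tanh(pa)|=2|r(\ell)|\le2(p+1)\ell,\qquad
\Big|\log\frac{\phi(a)}{\alpha}\Big|=\Big|\int_0^\ell r\,dz\Big|\le\ell .
\]
For small $\ell$, the point $(\alpha,a)$ is therefore close to $(1,0)$, and so it lies on the curve found above.
\end{proof}

\begin{remark}
Theorem 1 of \cite{NPS} also lists the bound $\|u\|_{L^\infty}=\mathcal O(\eps)$. The expansion of $u$, which is the same there as here, shows that this bound should be read as $\mathcal O(\eps^{1/p})$.
\end{remark}

\section{Higher branches}

We turn to the solutions of type (i). As in \cite{CFN,NPS}, they are obtained by rotating $u^\pm_{n,\omega}$ around the ring until its value at the junction equals the height of the soliton. Fix $n$ and a sign, and write $u_\eps:=u^\pm_{n,-\eps^2}$ for $\eps\ge0$.

\begin{theorem}\label{t2}
Let $p>0$ and $\eps>0$. The equation $u_\eps(L+b)=\eps^{1/p}$ has a unique root with $|b|<L/(2n)$, and
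\[
\Phi^\pm_{n,\omega}:=\Big(u_\eps(\cdot+b),\ \eps^{1/p}\phi\big(\eps(\cdot-L)\big)\Big)
\]
solves \eqref{stat}. The map $\omega\mapsto\Phi^\pm_{n,\omega}\in\cE$ is $C^1$ on $(-\infty,0)$, and
\begin{equation}\label{b}
b=\eps^{1/p}\left[\frac1{u_0'(L)}+\mathcal O(\eps^2)\right]\qquad\text{as }\eps\to0 .
\end{equation}
Every sign-changing solution with $v>0$ is one of the $\Phi^\pm_{n,\omega}$. For small $\eps$, the solution $\Phi^\pm_{n,\omega}$ is the only one with $v>0$ whose ring component lies in a fixed small $C^1$-neighborhood of $u_0$.
\end{theorem}

\begin{proof}
On $|x-L|\le L/(2n)$, the function $u_\eps$ moves strictly monotonically between its two extreme values. Their modulus exceeds $\eps^{1/p}$, because $A>\eps^2$ in the proof of Lemma \ref{l-period}. So $b$ exists and is unique. The conditions at the junction hold because $u_\eps$ is $2L$-periodic and $\phi'(0)=0$.

Let $\sigma=\pm(-1)^n$, so that $u_\eps'(L)=\sigma\sqrt{E_n(\omega)}$. Integration of \eqref{E} gives
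\[
b=\sigma\eps^{1/p}\int_0^1\frac{dt}{\sqrt{E_n(-\eps^2)+\eps^{2+2/p}\,t^2(1-t^{2p})}} .
\]
Since $E_n$ is smooth and positive at $0$, this implies \eqref{b}.

By \eqref{E}, the ring component $u=u_\eps(\cdot+b)$ has the Cauchy data
\begin{equation}\label{data}
u(L)=\eps^{1/p},\qquad u'(L)=\sigma\sqrt{E_n(\omega)}\ne0 .
\end{equation}
They are smooth in $\omega<0$, which gives the $C^1$ dependence. Conversely, a sign-changing solution with $v>0$ is of type (i), so it has the data \eqref{data} for some $n$ and $\sigma$.

Finally, the values $\pm\sqrt{E_m(\omega)}$, $m\in\mathbb N$, are strictly ordered and continuous up to $\omega=0$, while $u'(L)\to0$ along the primary branch. So the value of $u'(L)$ separates $\Phi^\pm_{n,\omega}$ from all other solutions with $v>0$, uniformly for small $\eps$.
\end{proof}

\section{Stability of the primary branch}

Near the bifurcation point, the primary branch has the same stability threshold as the soliton on the line.

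\begin{theorem}\label{t3}
Fix $p\neq2$. For all sufficiently small $\eps>0$, the standing wave of Theorem \ref{t1} is orbitally stable if $0<p<2$ and orbitally unstable if $p>2$.
\end{theorem}

We use the theorem of Grillakis, Shatah, and Strauss, specialized to \eqref{nls}.

\begin{proposition}[{\cite[Theorems 2 and 3]{GSS}}]\label{p-gss}
Let $\omega\mapsto\Phi\in\cE$ be a $C^1$ curve of nonzero solutions of \eqref{stat} on an open interval of negative frequencies. Assume that, along the curve,
\begin{equation}\label{hyp}
L_-\ge0,\quad \ker L_-=\R\Phi,\quad \ker L_+=\{0\},\quad L_+\text{ has exactly one negative eigenvalue,}
\end{equation}
where eigenvalues are counted with multiplicity. Then the standing wave is orbitally stable if $\mu'(\omega)<0$ and orbitally unstable if $\mu'(\omega)>0$.
\end{proposition}

To verify \eqref{hyp}, we impose a Dirichlet condition at the junction. Decoupling the edges is a known way to bound Morse indices on graphs; compare \cite{Ang,KP}.

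\begin{lemma}\label{l-prim}
The primary branch satisfies \eqref{hyp} for all sufficiently small $\eps>0$.
\end{lemma}

\begin{proof}
Suppose that $w>0$ solves $w''=Qw$ on an edge $(x_1,x_2)$, and that $Q$ and $\rho=w'/w$ are bounded. Since $Q=\rho'+\rho^2$, every $f\in H^1(x_1,x_2)$ satisfies Jacobi's identity
\begin{equation}\label{jac}
\int_{x_1}^{x_2}\big[(f')^2+Qf^2\big]dx=\int_{x_1}^{x_2}(f'-\rho f)^2dx+\rho f^2\Big|_{x_1}^{x_2}.
\end{equation}
Apply it to $q_-$, with $w=u$ on the ring and $w=v$ on the tail. The boundary terms cancel by the Kirchhoff conditions for $\Phi$. Hence $q_-(F)\ge0$ for $F\in\cE$, with equality only if $F$ is a multiple of $\Phi$ on each edge. By continuity at the junction, the two multiples agree.

Now let $F=(f,g)\in\cE$ vanish at the junction. On the ring, $u^{2p}<\eps^2$. By Poincar\'e's inequality, the ring contributes at least
\[
\Big[\frac{\pi^2}{4L^2}-(2p+1)(p+1)\eps^2\Big]\int_{-L}^Lf^2dx
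\]
to $q_+(F)$. For small $\eps$, this is positive unless $f=0$. On the tail, $w=-v'$ solves the differential equation $L_+w=0$. Since $a>0$ by Theorem \ref{t1}, $w$ is positive and $w'/w$ is bounded on $[L,\infty)$. By \eqref{jac}, the contribution of the tail is positive unless $g$ is a multiple of $w$, and then $g(L)=0$ forces $g=0$.

Thus $q_+$ is positive definite on a subspace of codimension one in $\cE$. So $L_+$ has at most one nonpositive eigenvalue, counted with multiplicity. It has a negative one, because $q_+(\Phi)=-\langle B\Phi,\Phi\rangle<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
In the notation of Section 3, $\mu=\eps^{2/p-1}m(\eps L)$, where
\[
m(\ell)=\int_{-\ell}^{\ell}\psi(z;\alpha(\ell))^2dz+\int_{a(\ell)}^\infty\phi(z)^2dz
\]
is smooth near $\ell=0$ and $m(0)>0$. Therefore
\[
\mu'(\omega)=\eps^{2/p-3}\left[\Big(\frac12-\frac1p\Big)m(0)+\mathcal O(\eps)\right]
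\]
has the sign of $p-2$ for small $\eps$. Lemma \ref{l-prim} and Proposition \ref{p-gss} complete the proof.
\end{proof}

\section{Stability of the higher branches}

In this section, $\Phi=(u,v)$ is any of the waves $\Phi^\pm_{n,\omega}$, and $\omega<0$ is arbitrary. Eigenvalues of \eqref{spec} are counted with geometric multiplicity.

\begin{theorem}\label{t4}
For all $p>0$, $n\in\mathbb N$, and $\omega<0$, the wave $\Phi^\pm_{n,\omega}$ is spectrally unstable: problem \eqref{spec} has at least one pair of nonzero real eigenvalues. It has at least two such pairs whenever $\mu'(\omega)>0$. If $p>2$, this is the case for all $\eps\in(0,\eps_0)$, where $\eps_0>0$ does not depend on $n$.
\end{theorem}

Let $k$ be the number of negative eigenvalues of $L_-$, with multiplicity. It is finite, since $L_-$ is bounded below and its essential spectrum starts at $\eps^2$. Its value will play no role.

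The proof uses three lemmas, of which the first is the main step. The operation behind it is known in spectral geometry as cutting through a vertex along a function \cite{BKKM}.

\begin{lemma}\label{l-cut}
The form $q_+$ is negative definite on a subspace of $\cE$ of dimension $k+2$.
\end{lemma}

\begin{proof}
Cut the tail off the ring. That is, consider $q_\pm$, given by the same integrals, on the larger space
\[
\widetilde\cE=\{(f,g)\in H^1(-L,L)\times H^1(L,\infty):\ f(L)=f(-L)\}.
\]
Integration by parts gives
\begin{equation}\label{null}
q_+\big((u',0),G\big)=0,\qquad q_-\big((0,v),G\big)=0\qquad\text{for all }G\in\widetilde\cE .
\end{equation}
Indeed, $u'$ is a $2L$-periodic solution of the differential equation $L_+u'=0$ on the ring, while $v$ solves $L_-v=0$ on the tail and $v'(L)=0$. By \eqref{data}, we can combine these two null vectors into a function that is continuous at the junction:
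\[
Z:=\Big(\frac{v(L)}{u'(L)}\,u',\ v\Big)\in\cE .
\]

Let $N\subset\cE$ be spanned by $\Phi\in\ker L_-$ and the eigenfunctions of $L_-$ with negative eigenvalues. Then $\dim N=k+1$ and $q_-\le0$ on $N$. For $F\in N$ and $t\in\R$, put $G=F+t(0,v)$. Using the two relations \eqref{null} in turn, we find
\begin{equation}\label{key}
q_+(F+tZ)=q_+(G)=q_-(G)-\langle BG,G\rangle=q_-(F)-\langle BG,G\rangle .
\end{equation}
Since $B>0$ except at finitely many points, the right-hand side is negative unless $G=0$. But $F$ is continuous at the junction and $(0,v)$ is not, so $G=0$ forces $t=0$ and $F=0$. Hence the map $(F,t)\mapsto F+tZ$ is injective on $N\times\R$, and $q_+$ is negative definite on its image.
\end{proof}

\begin{lemma}\label{l-ker}
The kernel of $L_-$ is spanned by $\Phi$.
\end{lemma}

\begin{proof}
Let $(f,g)\in\ker L_-$. On the ring, $f$ and $u$ solve $y''=-(\omega+(p+1)|u|^{2p})y$. A further solution, given in \cite{NPS}, is
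\[
y=u'+p\,uI,\qquad I(x):=\int_0^x|u(s)|^{2p}ds,
\]
as one checks by differentiating $y'=-(\omega+|u|^{2p})u+p\,u'I$. It satisfies $y(L)-y(-L)=p\,u(L)\int_{-L}^L|u|^{2p}ds\ne0$. So $u$ and $y$ form a basis of solutions, and $f(L)=f(-L)$ forces $f\in\R u$. On the tail, the Wronskian of $g$ and $v$ is constant and tends to zero, so $g\in\R v$. By continuity at the junction, the two multiples agree.
\end{proof}

The last lemma is the instability criterion of Grillakis \cite{Gr}; see also Jones \cite{Jo}. We include a proof by continuity of min--max values. Arguments of this kind are well known; compare \cite{Ch}.

\begin{lemma}\label{l-real}
If $q_+$ is negative definite on a subspace of $\cE\cap\Phi^\perp$ of dimension $k+d$, where $d\ge1$, then \eqref{spec} has at least $d$ positive eigenvalues.
\end{lemma}

\begin{proof}
Let $\Pi$ be the orthogonal projection of $L^2$ onto $\Phi^\perp$, and let $K$ be the restriction of $L_-$ to $\Phi^\perp$. By Lemma \ref{l-ker}, $K$ has a bounded inverse. For $\lambda\ge0$, consider the self-adjoint operator
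\[
H(\lambda)=K+\lambda^2K^{-1}-\Pi B\qquad\text{in }\Phi^\perp .
\]
Since $\Pi B$ is relatively compact, the essential spectrum of $H(\lambda)$ is $\{s+\lambda^2/s:\ s\ge\eps^2\}\subset[\eps^2,\infty)$. Since $K^{-1}$ is bounded, the min--max values $\nu_1(\lambda)\le\nu_2(\lambda)\le\cdots$ of $H(\lambda)$ are continuous in $\lambda$.

The form of $H(0)$ is $q_+$, so $\nu_{k+d}(0)<0$. On the positive spectral subspace of $K$, which has codimension $k$, we have $K+\lambda^2K^{-1}\ge2\lambda$. So $\nu_{k+1}(\lambda)>0$ once $2\lambda>\|B\|_{L^\infty}$. Hence each of $\nu_{k+1},\dots,\nu_{k+d}$ vanishes at some $\lambda>0$. As zero lies below the essential spectrum, the min--max principle gives $\sum_{\lambda>0}\dim\ker H(\lambda)\ge d$.

For $U\in\ker H(\lambda)$, put $W=-\lambda^{-1}L_+U$. The equation $H(\lambda)U=0$ reads $\Pi W=\lambda K^{-1}U$. Therefore $W\in\cD$ and $L_-W=\lambda U$, so $(U,W)$ solves \eqref{spec}.
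\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
Let $S$ be the subspace given by Lemma \ref{l-cut}. Then $\dim(S\cap\Phi^\perp)\ge k+1$, and Lemma \ref{l-real} yields one real pair.

Suppose that $\mu'(\omega)>0$, and let $\Xi=\partial_\omega\Phi\in\cE$. Differentiating the weak form of \eqref{stat} in $\omega$ gives $q_+(\Xi,F)=\langle\Phi,F\rangle$ for all $F\in\cE$. In particular, $q_+(\Xi)=\langle\Phi,\Xi\rangle=\frac12\mu'(\omega)>0$. For $F\in S\setminus\{0\}$, put $c=\langle\Phi,F\rangle/\langle\Phi,\Xi\rangle$. Then $F-c\,\Xi\in\Phi^\perp$ and
\[
q_+(F-c\,\Xi)=q_+(F)-c^2\langle\Phi,\Xi\rangle<0 .
\]
So the linear map $F\mapsto F-c\,\Xi$ carries $S$ onto a subspace of $\cE\cap\Phi^\perp$ of dimension $k+2$ on which $q_+$ is negative definite. Lemma \ref{l-real} now yields two real pairs.

Finally, let $M(\omega)=\int_{-L}^L(u^+_{1,\omega})^2dx$, which is $C^1$ on $(-\infty,0]$. By \eqref{scale} and periodicity, the mass on the ring is $n^{2/p}M(\omega/n^2)$. The mass on the tail is $\eps^{2/p-1}\int_0^\infty\phi^2dz$. Thus
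\[
\mu'(\omega)=n^{2/p-2}M'(\omega/n^2)+\Big(\frac12-\frac1p\Big)\eps^{2/p-3}\int_0^\infty\phi^2dz .
\]
If $p>2$, the first term is bounded uniformly in $n\in\mathbb N$ and $\eps\le1$, while the second tends to $+\infty$ as $\eps\to0$.
\end{proof}

\begin{remark}
For small $\eps$, the Morse indices of $L_-$ and $L_+$ were found in \cite{NPS} to be $2n-1$ and $2n+1$, so Lemma \ref{l-cut} is sharp there. The persistence of a real pair for all $\omega<0$ was reported in \cite[Section 7]{NPS} as a numerical observation for $p=1$. Theorem \ref{t4} proves it for every $p>0$.
\end{remark}

\end{document}
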